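# Stable characters in positive characteristic: from the elliptic set to the whole group

Claude

*Autonomous unpublished manuscript*

**Introduction**

Let $F$ be a local field of characteristic $p>0$ and $G$ a connected reductive group over $F$. No condition is imposed on $p$. We prove two results, which can be stated briefly as follows. Call a virtual character supertempered if its Jacquet modules have no exponent in the closed negative chamber; a linear combination of discrete series characters is an example. First, a supertempered virtual character of $G(F)$ which is stable on the elliptic strongly regular elements is a stable distribution. Second, let $G'$ be an inner form of $G$. If two supertempered virtual characters of $G(F)$ and $G'(F)$ agree at corresponding elliptic elements, then they agree at all corresponding strongly regular elements, and they take the same value on matching test functions. Both results are cases of theorem 1.4. That theorem also says that any virtual character which is stable on the elliptic set becomes stable once suitable induced characters are added to it.

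Over a $p$-adic field of characteristic zero, these statements are due to Arthur ([A], theorems 6.1 and 6.2), whose elliptic virtual characters are the supertempered ones by a theorem of Herb [He]. For twisted spaces, see [MW] in the $p$-adic case and [W2] in the real case. In positive characteristic, the identities are known in particular situations, such as inner forms of $GL(n)$ [Ba] and depth zero packets [BV]. As far as we know, the general statement was open. Its absence is felt in recent work. Fu [Fu] and Kazhdan and Varshavsky [KV] prove stability properties of elliptic Fargues–Scholze packets on the elliptic set over any non-archimedean local field, but pass to the whole group only in characteristic zero. We treat stability and inner forms. We do not treat the other endoscopic data, nor the existence of transfer of functions.

Section 1 states the theorem. Section 2 shows that a character is the improper integral of its restriction to the regular set. This replaces local integrability, which is available only under restrictions ([CGH], [T]), and it relies on the resolutions of Schneider and Stuhler [SS] and Meyer and Solleveld [MS1]. Section 3 constructs operators which preserve stability, fix supertempered characters and kill induced ones. They are truncated versions of the operators of [BDK], §5. We control them by translating a test function along the centre of a Levi subgroup and separating exponents, a device used in [W2]; the stability of Jacquet modules in characteristic zero is in [Hi]. Section 4 produces stable infinite sums of characters. As in [A] the method is global, but the simple trace formula of Deligne and Kazhdan [DKV] is enough. Section 5 concludes.

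## 1. Stable virtual characters

### 1.1 The situation

Write $F=\mathbb F_q((\varpi))$ and let $F_s$ be a separable closure. We fix connected reductive groups $G_1,\dots,G_m$ over $F$, linked by inner twists, and denote their disjoint union by $\mathcal G$. The letter $G$ stands for any one of them. We assume that they are not tori, since there would be nothing to prove.

These groups have the same canonical maximal torus $T^*$, the same Weyl group $W$ and the same maximal split central torus $A$. Put $\mathfrak c=T^*/W$ and let $\chi:\mathcal G\to\mathfrak c$ be the adjoint quotient map. Let $\Delta$ be the Weyl discriminant, a regular function on $\mathfrak c$ and hence on $\mathcal G$. It is non-zero exactly at the regular semisimple elements.

Let $\mathfrak c_{sr}$ be the image of the set of points of $T^*$ with trivial stabilizer in $W$. Its inverse image is the set of strongly regular elements, on which $\chi$ is smooth. A *stable class* is a fibre of $\mathcal G(F)$ over a point $c\in\mathfrak c_{sr}(F)$. It may meet several components of $\mathcal G$. The centralizers of its elements are canonically isomorphic to a torus $T_c$. We write $T_{c,sc}$ for the corresponding maximal torus of the simply connected group $G_{sc}$. We say that $c$ is *elliptic* if $T_{c,sc}$ is anisotropic.

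In each $G$, fix a minimal parabolic subgroup $P_0=M_0N_0$. A *type* is a Galois stable set $I$ of absolute simple roots. It *occurs* in $G$ if $G$ has a standard parabolic subgroup $P_I=M_IN_I$ of this type. Let $\mathcal M_I$ be the disjoint union of the groups $M_I$ which exist. It is a family of the same kind as $\mathcal G$, with adjoint quotient $\mathfrak c_I=T^*/W_I$ and maximal split central torus $A_I$.

### 1.2 Stable orbital integrals

Fix Haar measures on the groups $G(F)$ and on their Levi subgroups. On a torus we use the measure giving volume $1$ to the maximal compact subgroup. For $f\in C_c^\infty(\mathcal G(F))$ and $\gamma\in G(F)$ lying over $c\in\mathfrak c_{sr}(F)$, put
$$O(\gamma,f)=|\Delta(c)|^{1/2}\int_{T_c(F)\backslash G(F)}f(x^{-1}\gamma x)\,dx .$$
Put $S(c,f)=\sum_\gamma O(\gamma,f)$, where $\gamma$ runs through the finitely many conjugacy classes over $c$ in all the components. This function of $c$ is locally constant. We say that $f$ is *unstable* if $S(c,f)=0$ for all $c$.

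Let $dc$ be the measure on $\mathfrak c_{sr}(F)$ for which the étale maps from the tori locally preserve measures. For an invariant function $\varphi$ such that $\varphi f$ is integrable, the Weyl formula reads
$$(1)\qquad \int_{\mathcal G(F)}\varphi f=\int_{\mathfrak c_{sr}(F)}|\Delta(c)|^{1/2}\sum_\gamma\varphi(\gamma)O(\gamma,f)\,dc .$$

Let $t\in\mathfrak c_I(F)$ have image $c\in\mathfrak c_{sr}(F)$. We have

(2) if $I$ does not occur in $G$, no element of $G(F)$ lies over $c$; if it does, the classes of $M_I(F)$ over $t$ are in bijection with the classes of $G(F)$ over $c$.

*Proof.* Let $\gamma\in G(F)$ lie over $c$. Over $F_s$, choose a Borel subgroup containing $\gamma$ such that the resulting image of $\gamma$ in $T^*$ lies over $t$. It is unique up to $W_I$. So the parabolic subgroup of type $I$ containing it depends only on $(\gamma,t)$, as does the Levi component containing the centralizer of $\gamma$. This pair is therefore defined over $F$. It is conjugate under $G(F)$ to $(P_I,M_I)$, whose stabilizer is $M_I(F)$. $\square$

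Let $f_I\in C_c^\infty(\mathcal M_I(F))$ be the constant term of $f$. The usual descent formula $O(\gamma,f_I)=O(\gamma,f)$, together with (2), gives
$$(3)\qquad S(t,f_I)=S(c,f).$$

### 1.3 Virtual characters

Let $R$ be the complex vector space with basis the irreducible smooth representations of the groups $G_j(F)$. It is the direct sum of subspaces $R_{\mathfrak s}$ indexed by the Bernstein components of these groups. Put $\hat R=\prod_{\mathfrak s}R_{\mathfrak s}$. A test function $f$ acts non-trivially in only finitely many components. Hence every $D\in\hat R$ defines a distribution $f\mapsto D(f)$, by summing traces.

For $\Pi\in R$, this distribution is given on the regular semisimple set by a locally constant function $\Theta_\Pi$. See [MS2] for this fact in arbitrary characteristic.

We say that $D\in\hat R$ is *stable* if $D(f)=0$ for every unstable $f$ supported in the strongly regular set. Since $\chi$ is a submersion on that set, 1.2(1) shows that

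(1) an element $\Pi\in R$ is stable if and only if $\Theta_\Pi$ is constant on every stable class.

We shall see in 2.1 that such a $\Pi$ then annihilates all unstable functions.

Let $i_I$ and $r_I$ be normalized induction and normalized Jacquet restriction along $P_I$. On a component where $I$ does not occur, $r_I$ is zero. Let $R_{ind}$ be the sum of the images of the $i_I$ for $I$ proper.

Let $\mathfrak a_I^*$ be the quotient of $X^*(A_I)\otimes\mathbb R$ by the space spanned by the rational characters of $G$. We identify it with the span of the roots of $A_I$. Let $C_I\subset\mathfrak a_I^*$ be the closed chamber which is *negative* for $P_I$. These objects do not depend on the component.

The absolute value of the central character of an irreducible representation of $M_I(F)$ defines an element of $\mathfrak a_I^*$, its *exponent*. For a virtual representation $\rho$, we write $[\rho]_\mu$ for its part of exponent $\mu$. We say that $\Pi\in R$ is *supertempered* if $[r_I\Pi]_\mu=0$ for every proper $I$ and every $\mu\in C_I$.

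By Casselman's criterion ([W1], III), the exponents of the Jacquet modules of a tempered representation are non-negative combinations of positive roots. So for a combination of tempered representations, our condition means that all the weak constant terms $[r_I\Pi]_0$ vanish. This is the usual definition. Essentially square integrable representations are supertempered.

### 1.4 Statement of the theorem

**Theorem.** *Let $\Pi\in R$. Suppose that $\Theta_\Pi$ is constant on every elliptic stable class.*

*(i) There exists $\Pi'\in R_{ind}$ such that $\Pi+\Pi'$ is stable.*

*(ii) If $\Pi$ is supertempered, then $\Pi$ is stable.*

The proof will be completed in 5.2.

## 2. Characters near the singular set

### 2.1 An improper integral

**Proposition.** *For $\Pi\in R$ and $f\in C_c^\infty(\mathcal G(F))$, we have*
$$\Pi(f)=\lim_{\epsilon\to0}\int_{|\Delta(g)|>\epsilon}\Theta_\Pi(g)f(g)\,dg .$$

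Together with 1.2(1) and 1.3(1), this gives the following.

**Corollary.** *A stable element of $R$ annihilates every unstable function, whatever its support.*

To prove the proposition, we may work with one group $G$ and an irreducible representation $(\pi,V)$. Put $f_n=f\cdot1_{|\Delta|\le q^{-n}}$. We must show that $\operatorname{tr}\pi(f_n)$ tends to $0$. We write $e_J$ for the invariant probability measure on a compact group $J$.

### 2.2 Reduction to elements which are compact modulo the centre

We follow Deligne [D] and Casselman [C]. To $g\in G(F)$ are attached the parabolic subgroup $P_g$ which it contracts and a Levi component $M_g$. The element $g$ is compact modulo the centre of $M_g$, cf. [MS2], §2.

For a standard $P=MN$, let $\mathcal U$ be the open set of $x\in M(F)$ with $(P_x,M_x)=(P,M)$. Conjugation defines an injective étale map $G(F)\times^{M(F)}\mathcal U\to G(F)$. The images of these maps partition $G(F)$.

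Regard test functions as measures. Every test function on such an image is a sum of direct images of products $\beta\otimes h$, where $\beta$ is a smooth compactly supported probability measure on $G(F)$ and $h\in C_c^\infty(\mathcal U)$. The trace of $\pi$ on this direct image does not depend on $\beta$; denote it by $\theta(h)$. Let $\pi_N$ be the unnormalized Jacquet module. We have

(1) $\theta(h)=\operatorname{tr}\pi_N(h)$.

*Proof.* Let $x\in\mathcal U$. There are arbitrarily small compact open subgroups $J=J^-J_MJ^+$ with
$$xJ_Mx^{-1}=J_M,\qquad xJ^+x^{-1}\subset J^+,\qquad x^{-1}J^-x\subset J^- .$$
Take the Moy–Prasad groups at a point of the building of $M$ which $x$ moves only in the central direction. The same groups work for all elements near $x$. So it is enough to treat $h=xe_{J_M}$, with $\beta=e_J$.

Conjugation maps $J\times^{J_M}xJ_M$ injectively into $JxJ$, with constant Jacobian $\delta_P(x)^{-1}$. Since $JxJ$ has volume $\delta_P(x)^{-1}\mathrm{vol}(J)$, this map is onto. Hence $\theta(h)$ is the trace of $e_J\pi(x)$ on $V^J$.

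The surjection $V^J\to V_N^{J_M}$ intertwines this operator with $\pi_N(x)$. The $n$-th power of the operator is $\pi(x^n)e_{x^{-n}J^+x^n}$, so it is nilpotent on the kernel. $\square$

On $\mathcal U$ we have $|\Delta^G|=|\Delta^M|\delta_P^{-1}$. So (1), applied to the truncations of $h$, reduces the proposition to the case of a function supported on elements which are compact modulo the centre.

Applying (1) to $G$ and to $M_I$ also gives Casselman's formula:

(2) if $\gamma\in M_I(F)$ is regular semisimple in $G$ and $|\alpha(\gamma)|<1$ for all roots $\alpha$ in $N_I$, then
$$|\Delta^G(\gamma)|^{1/2}\Theta_\pi(\gamma)=|\Delta^{M_I}(\gamma)|^{1/2}\Theta_{r_I\pi}(\gamma).$$

### 2.3 A lemma on the small values of the discriminant

Let $A_0$ be the maximal split torus of $M_0$. Let $A^+$ be the set of elements $\lambda(\varpi^{-1})$, where $\lambda$ is a dominant cocharacter of $A_0$. Fix a special vertex $o$ in the apartment of $A_0$, with stabilizer $K_o$. Let $J$ be a Moy–Prasad group of positive depth at $o$, with Iwahori decomposition $J=J^-J^0J^+$ relative to $P_0$. For $a\in A^+$, put
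$$H_a=J\cap aJa^{-1}=(aJ^-a^{-1})J^0J^+ .$$

**Lemma.** *Let $\Omega_1,\Omega_2$ be compact subsets of $G(F)$. There exist $C,\delta>0$ such that, for all $a\in A^+$, $g\in\Omega_1\cap a\Omega_2a^{-1}$ and $\epsilon>0$,*
$$\mathrm{vol}\{h\in H_a:\ |\Delta(gh)|\le\epsilon\}\le C\epsilon^\delta\,\mathrm{vol}(H_a).$$

*Proof.* Put $Y=J^-\times J^0\times J^+$ and consider on $Y$ the functions
$$w_{g,a}(\bar n,x,n)=\Delta(g\,a\bar na^{-1}xn).$$
The translates of $\Delta$ span a finite dimensional space, and $A_0$ acts locally finitely on the regular functions on $\bar N_0$. So all the $w_{g,a}$ lie in one finite dimensional $F$-space $\mathcal W$ of regular functions on $\bar N_0\times M_0\times N_0$. The supremum on $Y$ is a norm on $\mathcal W$. The lemma follows from two assertions:

(1) there exist $C,\delta>0$ such that $\mathrm{vol}\{y\in Y:|w(y)|\le\epsilon\|w\|\}\le C\epsilon^\delta$ for every non-zero $w\in\mathcal W$;

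(2) the norms $\|w_{g,a}\|$ have a positive lower bound.

For (1), we may assume $q^{-1}<\|w\|\le1$. By compactness, we may then work near a pair $(w_0,y_0)$. The germ of $w_0$ at $y_0$ is non-zero, because the variety is smooth and connected. After a linear change of local coordinates, the Weierstrass preparation theorem applies on a small polydisc to all $w$ near $w_0$. Each such $w$ is the product of a unit, of fixed absolute value, and of a monic polynomial of fixed degree $d$ in the first coordinate. The set where a monic polynomial of degree $d$ is at most $\epsilon$ is covered by $d$ discs of radius $\epsilon^{1/d}$. This proves (1).

Suppose that (2) fails along a sequence $(g_i,a_i)$. We may assume that $g_i$ tends to an element $g$ and that, for each simple root $\alpha$ of $A_0$, the sequence $|\alpha(a_i)|$ is constant or tends to infinity. Let $P=MN$ be the standard parabolic subgroup defined by the roots of the first kind.

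The sequence $\mathrm{Ad}(a_i^{-1}g_ia_i)$ is bounded. So the matrix entries of $\mathrm{Ad}(g_i)$ from $\mathrm{Lie}\,N$ to the other weight spaces tend to $0$. Thus $\mathrm{Ad}(g)$ preserves $\mathrm{Lie}\,N$, and $g\in P(F)$.

The set $(H_{a_i}\cap M(F))(J\cap N(F))$ is contained in $H_{a_i}$, is open in $P(F)$, and does not depend on $i$. In the limit, $\Delta$ vanishes on its translate by $g$. Then $\Delta$ vanishes on $P$. This is impossible, since $P$ contains a maximal torus. $\square$

### 2.4 End of the proof of proposition 2.1

After an unramified twist, the central character of $\pi$ is unitary. By 2.2 and a partition of unity, we may assume that $f$ is supported in the stabilizer $K$ of a facet of the reduced building. The letter $C$ denotes constants independent of $n$.

Let $U_\sigma$ be the group attached in [SS] to a facet $\sigma$, of a fixed level large enough that $V=\sum_xV^{U_x}$, the sum being over all vertices. For a subcomplex $\Sigma$, put $V_\Sigma=\sum_{x\in\Sigma}V^{U_x}$. Theorem 2.4 of [MS1] says that, if $\Sigma$ is convex, the cellular chain complex of $\Sigma$ with coefficients $\sigma\mapsto V^{U_\sigma}$ is a resolution of $V_\Sigma$.

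Suppose moreover that $\Sigma$ is finite and stable under $K$. The spaces $V^{U_\sigma}$ have bounded dimension, and the stabilizer of $\sigma$ acts on $V^{U_\sigma}$ with eigenvalues of absolute value $1$. So for $g\in K$,
$$(1)\qquad |\operatorname{tr}(g\,|\,V_\Sigma)|\le C\,\#\{\sigma\subset\Sigma:\ g\sigma=\sigma\}.$$

Embed $G$ in a general linear group. Let $J_n$ be the intersection of the $K$-conjugates of the $n$-th principal congruence subgroup. It lies between the congruence subgroups of levels $n+C$ and $n$, and it is normal in $K$ for large $n$. Its set of fixed points $\Sigma_n$ is a finite convex subcomplex, stable under $K$. It lies between the balls of centre $o$ and radii $n/C$ and $Cn$. We have

(2) there is an integer $C'$ such that $V^{J_n}\subset V_{\Sigma_{C'n}}$ for large $n$.

*Proof* (compare [MS2]). Write a vertex as $kx_1$, with $k\in K_o$ and $x_1$ in the closed positive chamber with apex $o$. Suppose that $\alpha(x_1-o)\ge Cn$ for a simple root $\alpha$, with $C$ large. Translate $x_1$ by a fixed central element of the corresponding maximal Levi subgroup. This gives a vertex $x_2$ at which $\alpha$ has decreased by a fixed amount, the other simple roots being unchanged.

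Relative to this Levi subgroup we have $U_{x_2}=U'U^0U''$, where $U'\subset k^{-1}J_nk$ and $U^0,U''\subset U_{x_1}$. So for $v\in V^{U_{x_1}}$,
$$e_{k^{-1}J_nk}\,e_{U_{x_2}}v=e_{k^{-1}J_nk}\,v .$$
Hence $e_{J_n}V^{U_{kx_1}}\subset e_{J_n}V^{U_{kx_2}}$. Iterating, we see that $V^{J_n}$ is the sum of the spaces $e_{J_n}V^{U_x}$ with $x$ in a ball of radius $Cn$. For suitable $C'$, the complex $\Sigma_{C'n}$ contains this ball, and it is stable under $J_n$. $\square$

Since $\Delta$ is a regular function, $f_n$ is left invariant under $J_{n+C}$ for large $n$. By (2), the image of $\pi(f_n)$ lies in $V_\Sigma$, where $\Sigma=\Sigma_{Cn}$. The trace can therefore be computed on $V_\Sigma$, and (1) gives
$$(3)\qquad |\operatorname{tr}\pi(f_n)|\le C\sum_{\sigma\subset\Sigma}\mathrm{vol}\{g\in\Omega_1:\ g\sigma=\sigma,\ |\Delta(g)|\le q^{-n}\}.$$
Here $\Omega_1$ is a compact set which contains the support of $f$ and is invariant under conjugation by $K_o$.

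Every facet is conjugate under $K_o$ to $a\sigma_0$, with $a\in A^+$ and $\sigma_0$ in a fixed finite set. So $\Sigma$ contains at most $Cn^r$ orbits of $K_o$, where $r$ is the rank. Choose the group $J$ of 2.3 so that it fixes all the $\sigma_0$. Then $H_a$ fixes $a\sigma_0$, and the $K_o$-orbit of this facet has at most $C[J:H_a]$ elements.

If $g\in\Omega_1$ stabilizes $a\sigma_0$, then $a^{-1}ga$ stabilizes $\sigma_0$ and the rational characters of $G$ are bounded on it. So it lies in a fixed compact set $\Omega_2$. A coset of $J$ meets a coset of $aJa^{-1}$ in at most one coset of $H_a$. Hence $\Omega_1\cap a\Omega_2a^{-1}$ meets a bounded number of cosets $gH_a$.

By lemma 2.3, each $K_o$-orbit contributes at most $Cq^{-\delta n}$ to (3). Thus $|\operatorname{tr}\pi(f_n)|\le Cn^rq^{-\delta n}$, which tends to $0$. $\square$

## 3. Removing the induced terms

### 3.1 The operators $T_{I,\mu}$

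For a proper type $I$ and $\mu\in C_I$, put
$$T_{I,\mu}\Pi=i_I\big([r_I\Pi]_\mu\big).$$
This operator preserves cuspidal supports. It therefore acts on $\hat R$, one Bernstein component at a time. It maps $R$ into $R_{ind}$ and kills supertempered elements.

**Lemma.** *If $D\in\hat R$ is stable, so is $T_{I,\mu}D$.*

*Proof.* We first show that $[r_ID]_\mu$ is stable for the family $\mathcal M_I$.

Let $\mathfrak c_I^+$ be the open set of $t\in\mathfrak c_{I,sr}(F)$ such that, for every root $\alpha$ in $N_I$, we have $|\alpha(t)|<1$ and $|\alpha(t)|<|\beta(t)|$ for all roots $\beta$ of $M_I$. At such a point, the roots of $N_I$ are exactly the $\dim N_I$ roots of smallest absolute value. An element of $W$ which preserves this set of roots lies in $W_I$. It follows that $\mathfrak c_I^+$ maps into $\mathfrak c_{sr}(F)$ by an open embedding.

Let $h$ be an unstable function on $\mathcal M_I(F)$ with strongly regular support. For $a\in A_I(F)$, put $h_a(x)=h(a^{-1}x)$. This function is unstable. If all the $|\alpha(a)|$, for $\alpha$ in $N_I$, are small enough, it is supported over $\mathfrak c_I^+$.

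For such an $a$, there is a function $f$ on $\mathcal G(F)$, supported over the image of $\mathfrak c_I^+$, with $O(\gamma,f)=O(\gamma,h_a)$ for $\gamma\in\mathcal M_I(F)$ over $\mathfrak c_I^+$. Indeed, if $\mathcal V$ is the part of $M_I(F)$ lying over $\mathfrak c_I^+$, then $G(F)\times^{M_I(F)}\mathcal V\to G(F)$ is an open embedding. By 1.2(2), $f$ is unstable. By 1.2(1) and 2.2(2), we have $\operatorname{tr}\pi(f)=\operatorname{tr}(r_I\pi)(h_a)$ for every $\pi$. Hence
$$0=D(f)=(r_ID)(h_a)=\sum_\omega\omega(a)\,(r_ID)_\omega(h).$$
Here $\omega$ runs through the characters of $A_I(F)$, and $(r_ID)_\omega$ is the part with central character $\omega$. The non-zero terms form a finite set independent of $a$.

The equality holds on a translate of a semigroup which generates $A_I(F)$. By linear independence of characters, every $(r_ID)_\omega(h)$ is zero. So $[r_ID]_\mu$ is stable.

Now let $f$ be an unstable function on $\mathcal G(F)$ with strongly regular support. Its constant term $f_I$ is supported over $\mathfrak c_{sr}(F)$, and it is unstable by 1.2(3). Thus $(T_{I,\mu}D)(f)=[r_ID]_\mu(f_I)=0$. $\square$

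### 3.2 A triangularity property

Fix a component $G$. Give the space $\mathfrak a_0^*$ attached to $M_0$ a scalar product invariant under the relative Weyl group. In this paragraph we index our objects by standard Levi subgroups rather than by types.

A *generator of index $(L,\nu)$* is an element $i_L(\tau_\nu)$, where $L$ is a proper standard Levi subgroup, $\tau$ is an irreducible tempered representation of $L(F)$, $\nu\in C_L$, and $\tau_\nu$ is the twist of $\tau$ by $\nu$.

We shall use the following fact from [BDK], lemma 5.4: in the Grothendieck group, $i_{wL}\circ w=i_L$ whenever $L$ and $wL$ are both standard. Together with the Langlands classification for Levi subgroups, it implies that

(1) the generators span the part of $R_{ind}$, for the component $G$, on which $A(F)$ acts by unitary characters.

**Lemma.** *Let $x$ be a generator of index $(L,\nu)$. Let $M$ be a proper standard Levi subgroup and let $\mu\in C_M$, with $|\nu|\le|\mu|$.*

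*(i) If $\nu\ne\mu$, then $T_{M,\mu}x=0$.*

*(ii) If $\nu=\mu$, then $T_{M,\mu}x$ is the sum of $n(M,L,\nu)\,x$ and of generators of indices $(L',\nu)$ with $L'\subsetneq L$. The integer $n(M,L,\nu)$ does not depend on $\tau$, and $n(L,L,\nu)\ge1$.*

*Proof.* The geometric lemma gives
$$r_Mi_L(\tau_\nu)=\sum_w i^M_{wL_w}\,w\,r^L_{L_w}(\tau_\nu),\qquad L_w=L\cap w^{-1}M.$$
The sum is over the double coset representatives of minimal length. Such a $w$ sends the positive roots of $L$ to positive roots.

An exponent of the term indexed by $w$ is the orthogonal projection on $\mathfrak a_M^*$ of $w(\nu+\eta)$, where $\eta$ is an exponent of $r^L_{L_w}\tau$. By Casselman's criterion, $\eta=\sum c_\beta\beta$, with $c_\beta\ge0$ and $\beta$ running through the positive roots of $L$.

Suppose that this projection equals $\mu$. Since $\mu$ is antidominant,
$$|\mu|^2=\langle w\nu,\mu\rangle+\langle w\eta,\mu\rangle\le\langle w\nu,\mu\rangle\le|\nu||\mu|\le|\mu|^2 .$$
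Hence $w\nu=\mu$. As $\nu$ and $\mu$ are both antidominant, $\nu=\mu$. This proves (i).

In this case, the projection of $w\eta$ on $\mathfrak a_M^*$ is zero. The projections of the positive roots lie in a cone which contains no line. So $w\beta$ is a root of $M$ whenever $c_\beta>0$. Then $\eta$ lies both in $\mathfrak a_{L_w}^*$ and in the span of the roots of $L_w$, so that $\eta=0$. We obtain
$$T_{M,\nu}x=\sum_{w:\ w\nu=\nu}i_{L_w}\big(([r^L_{L_w}\tau]_0)_\nu\big).$$
Each $[r^L_{L_w}\tau]_0$ is a sum of tempered representations, again by Casselman's criterion. The terms with $L_w=L$ are equal to $x$. When $M=L$, the term $w=1$ is one of them. $\square$

### 3.3 Annihilation of induced elements

Let $\Lambda=\{\lambda(\varpi):\lambda\in X_*(A)\}$, a discrete cocompact subgroup of $A(F)$. Let $R_\Lambda\subset R$ and $\hat R_\Lambda\subset\hat R$ be the parts on which $\Lambda$ acts trivially.

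Let $\mathcal E$ be the set of finite products of operators $1-zT_{I,\mu}$, with $z\in\mathbb C$. An element $E\in\mathcal E$ preserves cuspidal supports, preserves stability and fixes supertempered elements. Moreover $E\Pi-\Pi\in R_{ind}$ for every $\Pi\in R$.

**Proposition.** *Every finite dimensional subspace of $R_{ind}\cap R_\Lambda$ is annihilated by some element of $\mathcal E$.*

*Proof.* The operators respect the components of $\mathcal G$ and preserve $R_{ind}\cap R_\Lambda$. So we can treat the components one after another.

By 3.2(1), our subspace lies in the span of generators whose $\nu$ belongs to a finite set. List all the indices with $\nu$ in this set as $(L_1,\nu_1),\dots,(L_s,\nu_s)$. Do this so that $|\nu_i|$ is non-increasing and, among indices with the same $\nu$, $\dim L_i$ is non-increasing.

Let $V_i$ be the span of the generators whose index is in position $\ge i$, and put $V_{s+1}=0$. By lemma 3.2, the operator
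$$1-n(L_i,L_i,\nu_i)^{-1}T_{L_i,\nu_i}$$
maps $V_i$ into $V_{i+1}$. The product of these operators annihilates $V_1$. $\square$

## 4. Construction of stable distributions

### 4.1 Statement

For $f\in C_c^\infty(\mathcal G(F))$, put $f^\Lambda(g)=\sum_{z\in\Lambda}f(zg)$.

**Proposition.** *Let $h\in C_c^\infty(\mathcal G(F))$. Suppose that $S(c,h^\Lambda)\ne0$ for some elliptic $c$. Then there exists a stable $D\in\hat R_\Lambda$ such that $D(h)\neq0$.*

The proof occupies the rest of this section.

### 4.2 Some Galois cohomology

In this paragraph, $k$ is a local or global field of characteristic $p$ and $G$ is defined over $k$. We have $H^1(k,G_{sc})=1$, by [BT] in the local case and by [Ha] in the global case.

For $c\in\mathfrak c_{sr}(k)$, the fibre $Y_c$ of $G$ over $c$ is a homogeneous space under $G_{sc}$, with stabilizers $T_{c,sc}$. Springer [Sp] attaches to it a class in $H^2(k,T_{c,sc})$. This class vanishes if and only if $Y_c$ receives an equivariant map from a $G_{sc}$-torsor. Here that means $Y_c(k)\ne\emptyset$.

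When $Y_c(k)$ is not empty, the choice of a base point identifies its $G(k)$-classes with the group
$$\mathfrak D(k,c)=\operatorname{im}\big(H^1(k,T_{c,sc})\to H^1(k,T_c)\big).$$
This identification is compatible with localization.

Over a local field, $H^2$ of an anisotropic torus is zero. Therefore

(1) if $k$ is local and $c$ is elliptic, then $Y_c(k)\neq\emptyset$.

Suppose now that $k$ is global, and that $c$ is elliptic at a place $v_2$. Then

(2) if $Y_c(k_v)\ne\emptyset$ for all $v$, then $Y_c(k)\ne\emptyset$;

(3) the map $\mathfrak D(k,c)\to\bigoplus_{v\ne v_2}\mathfrak D(k_v,c)$ is surjective, with finite kernel.

*Proof.* Put $T=T_{c,sc}$ and let $\Gamma$ be the Galois group of $k$. Tate–Nakayama duality gives an exact sequence
$$H^1(k,T)\to\bigoplus_vH^1(k_v,T)\to X_*(T)_\Gamma\to H^2(k,T)\to\bigoplus_vH^2(k_v,T).$$
The summand $H^1(k_{v_2},T)=X_*(T)_{\Gamma_{v_2}}$ already maps onto $X_*(T)_\Gamma$. So the last arrow is injective, which gives (2). Also $H^1(k,T)$ maps onto $\bigoplus_{v\ne v_2}H^1(k_v,T)$, which gives the surjectivity in (3). The kernel is finite because $H^1(k_{v_2},T_c)$ and the Tate–Shafarevich group of $T_c$ are finite. $\square$

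We also need a standard unramified fact. Suppose that $k$ is local and that $G$ is reductive over its ring of integers $\mathfrak o$. Put $K=G(\mathfrak o)$ and give it volume $1$.

(4) If $\gamma\in K$ has strongly regular reduction and $f$ is a class function on $K$, extended by zero, then $O(\gamma,f)=f(\gamma)$, and the orbital integrals of $f$ vanish on the other classes of $G(k)$ over $\chi(\gamma)$.

Indeed, the transporter from $\gamma$ to any element of $K$ over $\chi(\gamma)$ is a torsor under an $\mathfrak o$-torus. It is trivial by Lang's theorem.

### 4.3 Choice of the global data

Let $F^h$ be the algebraic closure of $\mathbb F_q(\varpi)$ in $F$. It is henselian and has the same Galois group as $F$. Smooth affine groups have the same $H^1$ over $F^h$ and over $F$, and the $F^h$-points of a smooth variety are dense in its $F$-points ([GGM], §3.5).

So the groups $G_j$ and their inner twists descend to $F^h$. We can choose an elliptic $c_0\in\mathfrak c_{sr}(F^h)$ with $S(c_0,h^\Lambda)\ne0$. By 4.2(1), each $G_j(F^h)$ has a point over $c_0$.

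All these objects are defined over a global field $k\subset F^h$, whose completion at a place $u$ is $F$. We enlarge $k$ so that $A$ descends to a split torus over $k$. It is then the maximal split central torus over $k$. We keep the same notation for the groups over $k$. Let $\gamma_0\in G_1(k)$ lie over $c_0$.

Let $S_0$ be a finite set of places containing $u$. We take it large enough that, for $v\notin S_0$, the $G_j$ have reductive models over $\mathfrak o_v$ and the inner twists are realized, up to inner automorphisms, by isomorphisms of these models. We use these isomorphisms to identify the groups at such places. Put $K_v=G_1(\mathfrak o_v)$.

Choose two places $v_1,v_2\notin S_0$ at which $G_1$ is split and $\gamma_0\in K_v$, with large residue fields $\kappa_v$. At each of them, let $\bar T$ be an elliptic maximal torus of the reduction of $G_1$, for instance a Coxeter torus.

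By Lang's theorem, $G_1(\kappa_v)$ is the product of $\bar T(\kappa_v)$ and the image of $G_{1,sc}(\kappa_v)$. So the coset of $\gamma_0$ modulo that image contains a coset of the image of $\bar T_{sc}(\kappa_v)$. The proportion of elements of this last coset fixed by a given $w\ne1$ in $W$ is $O(|\kappa_v|^{-1})$. It therefore contains a strongly regular element.

The group $G_{1,sc}$ satisfies weak approximation, as a consequence of strong approximation [P]. Multiplying $\gamma_0$ by the image of a suitable element of $G_{1,sc}(k)$, we obtain $\gamma\in G_1(k)$ with the following properties:

- it is as close as we wish to $\gamma_0$ at the places of $S_0$;
- at $v_1$ and $v_2$, it lies in $K_v$ and reduces to a strongly regular element $\bar\gamma$ of $\bar T(\kappa_v)$.

Put $c_1=\chi(\gamma)$. We may assume that $S(c_1,h^\Lambda)\ne0$, and that $c_1$ lies in the image of $G_j(k_v)$ for all $j$ and all $v\in S_0$.

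We now choose functions $f_{j,v}$ on $G_j(k_v)$, for $v\ne u$. Outside $S_0$ they will not depend on $j$.

*At $v\in S_0-\{u\}$.* Since $\chi$ is a submersion, we can choose the $f_{j,v}$ so that $c\mapsto S(c,f_{j,v})$ is the characteristic function of a small neighbourhood of $c_1$, the same for all $j$.

*At $v_1$.* For a character $\theta$ of $\bar T(\kappa_{v_1})$ in general position, the Deligne–Lusztig character $\pm R_{\bar T}(\theta)$ is irreducible and cuspidal. Its value at $\bar\gamma$ is $\pm\sum_w\theta(w\bar\gamma)$, where $w$ runs through the rational Weyl group of $\bar T$ ([DL], theorems 4.2 and 8.3). The mean of $|\sum_w\theta(w\bar\gamma)|^2$ over all $\theta$ is at least $1$. The characters not in general position form a proportion $O(|\kappa_{v_1}|^{-1})$ of all characters. So the value is non-zero for some $\theta$ in general position. We let $f_{j,v_1}$ be the inflation to $K_{v_1}$ of this character, extended by zero. By the Iwasawa decomposition it is a cusp form: $\int_{N(k_{v_1})}f_{j,v_1}(xny)\,dn=0$ for all $x,y$ and every proper parabolic subgroup with unipotent radical $N$. By 4.2(4), $S(c_1,f_{j,v_1})\ne0$.

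*At $v_2$.* The point $c_1$ is elliptic at $v_2$. Let $\mathcal O$ be a small compact open neighbourhood of $c_1$, consisting of elliptic points. We choose $f_{j,v_2}$, supported over $\mathcal O$, so that $O(\delta,f_{j,v_2})=1$ for *every* $\delta$ over $\mathcal O$. To do so, we work near representatives of the finitely many classes over $c_1$.

*At the other places.* We take the characteristic function of a compact open set containing $\gamma$, equal to $K_v$ for almost all $v$.

For $c\in\mathfrak c_{sr}(k)$, put
$$b(c)=1_{\mathcal O}(c)\prod_{v\ne u,v_2}S(c,f_{j,v}).$$
Almost all the factors are equal to $1$. By construction, $b(c)$ does not depend on $j$, and $b(c_1)\ne0$.

### 4.4 The trace formula

Let $\mathbb A$ be the ring of adeles of $k$, and place $\Lambda$ at $u$. For $f\in C_c^\infty(G_j(F))$, let the function $f\otimes\bigotimes_{v\ne u}f_{j,v}$ act on $L^2(G_j(k)\Lambda\backslash G_j(\mathbb A))$.

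Because of the component at $v_1$, the kernel of this operator is a cusp form in the first variable. Cusp forms of a given level form a finite dimensional space of compactly supported functions (Harder's theorem, see [BJ], §5). So the operator has finite rank. Its trace $D_j(f)$ is the integral of the kernel over the diagonal.

Spectrally, $D_j$ is a linear combination of the characters of the components at $u$ of the cuspidal representations. The level outside $u$ is fixed, so only finitely many of these occur in each Bernstein component. Thus $D=(D_j)_j$ belongs to $\hat R_\Lambda$.

Geometrically, only the elements of $G_j(k)$ lying over $\mathcal O$ contribute. They are strongly regular, and $T_c(k)\Lambda\backslash T_c(\mathbb A)$ is compact for each of them. Their images $c$ form a finite set. Indeed, the product formula, applied to the rational characters of $G_j$, leaves only finitely many $z\in\Lambda$, and then $c$ lies in a compact subset of $\mathfrak c(\mathbb A)$. Using the product formula for $\Delta$ as well, we find
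$$D_j(f)=\sum_c\mathrm{vol}\big(T_c(k)\Lambda\backslash T_c(\mathbb A)\big)\sum_{\delta}O(\delta,f^\Lambda)\prod_{v\ne u}O(\delta,f_{j,v}).$$
Here $\delta$ runs through the classes of $G_j(k)$ over $c$.

Fix $c\in\mathcal O$, and let $d(c)$ be the order of the kernel in 4.2(3). This number depends only on $T_{c,sc}\to T_c$, hence not on $j$. The factor at $v_2$ equals $1$ for every $\delta$. If some $\delta$ exists, then 4.2(3) and 4.2(4) show that the inner sum equals
$$d(c)\,b(c)\,S(c,f^\Lambda).$$
If no $\delta$ exists, this expression is zero by 4.2(2), so the equality still holds.

Summing over $j$, we obtain for every $f\in C_c^\infty(\mathcal G(F))$
$$(1)\qquad D(f)=\sum_{c\in\mathfrak c_{sr}(k)\cap\mathcal O}a(c)\,b(c)\,S(c,f^\Lambda),$$
where $a(c)>0$ is the product of $d(c)$ and the volume above.

If $f$ is unstable, so are its translates by $\Lambda$, and $D(f)=0$. Thus $D$ is stable. For $f=h$, the sum (1) has finitely many non-zero terms, and the term $c_1$ is one of them. Shrinking $\mathcal O$ around $c_1$ removes the others and does not change this one. Then $D(h)\ne0$, which proves proposition 4.1. $\square$

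## 5. Proof of the theorem

### 5.1 Approximation on finitely many Bernstein components

We use two theorems, valid in every characteristic ([BDK], [K], [HL]).

- *The trace Paley–Wiener theorem.* A linear form $\ell$ on $R$ is the trace of a test function if it vanishes outside finitely many Bernstein components and if, for every Levi subgroup $M$ and every irreducible $\rho$, the function $\xi\mapsto\ell(i_M(\rho\otimes\xi))$ is regular on the torus of unramified characters of $M(F)$.
- *The density theorem.* A test function with zero trace in all irreducible representations is annihilated by all invariant distributions.

For a finite set $\Omega$ of Bernstein components, write $D_\Omega$ for the projection of $D\in\hat R$ on $R_\Omega=\bigoplus_{\mathfrak s\in\Omega}R_{\mathfrak s}$.

**Proposition.** *Let $\Pi\in R_\Lambda\cap R_\Omega$. Suppose that $\Theta_\Pi$ is constant on every elliptic stable class. Then there is a stable $D\in\hat R_\Lambda$ such that $D_\Omega-\Pi\in R_{ind}$.*

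*Proof.* Suppose not. Then there is a linear form $\ell$ on $R_\Lambda$ with the following properties:

- it vanishes on the components outside $\Omega$ and on $R_{ind}\cap R_\Lambda$;
- it vanishes on $D_\Omega$ for every stable $D\in\hat R_\Lambda$;
- $\ell(\Pi)=1$.

We extend $\ell$ to $R$, working on each $G$ separately. Let $Z$ be the quotient of $G(F)$ by the common kernel of its unramified characters. The group $\Lambda$ embeds in $Z$ with finite index. Let $Z_0$ be a set of representatives of $Z/\Lambda$. For $\pi$ irreducible, put
$$\tilde\ell(\pi)=|Z_0|^{-1}\sum_{z\in Z_0}\ \sum_\xi\xi(z)^{-1}\ell(\pi\otimes\xi).$$
Here $\xi$ runs through the finitely many unramified characters such that $\pi\otimes\xi$ is trivial on $\Lambda$.

This form agrees with $\ell$ on $R_\Lambda$. It vanishes on $R_{ind}$ and outside $\Omega$. Replacing $\pi$ by $\pi\otimes\xi'$ multiplies the term indexed by $z$ by $\xi'(z)$. By the Paley–Wiener theorem, $\tilde\ell$ is therefore the trace of a function $h$.

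For every stable $D\in\hat R_\Lambda$ we have $D(h)=\ell(D_\Omega)=0$. By proposition 4.1,

(1) $S(c,h^\Lambda)=0$ for all elliptic $c$.

For $I$ proper, all the traces of the constant term $h_I$ vanish. By the density theorem and descent,

(2) $O(\gamma,h)=0$ for all non-elliptic strongly regular $\gamma$.

On the elliptic set, write $|\Delta|^{1/2}\Theta_\Pi=\varphi\circ\chi$. The group $\Lambda$ acts freely on $\mathfrak c(F)$ and preserves $\varphi$, $\Delta$ and $dc$. Proposition 2.1, formula 1.2(1) and assertion (2) give
$$\Pi(h)=\lim_{\epsilon\to0}\int_{\Lambda\backslash\{c\text{ elliptic},\ |\Delta(c)|>\epsilon\}}\varphi(c)\,S(c,h^\Lambda)\,dc .$$
This is zero by (1). But $\Pi(h)=\ell(\Pi)=1$, a contradiction. $\square$

### 5.2 End of the proof of theorem 1.4

Decompose $\Pi$ according to the characters of $\Lambda$. Translation by $\Lambda$ permutes the elliptic stable classes, so each part satisfies the hypothesis of the theorem. Each part is supertempered if $\Pi$ is. Every character of $\Lambda$ extends to an unramified character of the groups $G_j(F)$ which factors through $\chi$. Twisting by it affects neither the hypothesis nor the conclusions. We may therefore assume that $\Pi\in R_\Lambda$.

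Let $R'$ be the span of the irreducible representations which have the same cuspidal support as some constituent of $\Pi$. It is a finite dimensional subspace of $R_\Lambda$, preserved by $\mathcal E$. By proposition 3.3, some $E_0\in\mathcal E$ annihilates $R'\cap R_{ind}$. Put $\Pi_0=E_0\Pi$.

We have $\Pi_0-\Pi\in R_{ind}$, and $\Pi_0=\Pi$ if $\Pi$ is supertempered. Both parts of the theorem thus follow from the assertion

(1) $\Pi_0$ is stable.

*Proof.* Let $f$ be unstable, with strongly regular support. Choose a finite set $\Omega$ which contains the Bernstein components of the constituents of $\Pi$, and all those in which $f$ acts non-trivially. Let $D$ be given by proposition 5.1. By proposition 3.3, some $E\in\mathcal E$ annihilates $D_\Omega-\Pi$.

Since $E\Pi-\Pi$ lies in $R'\cap R_{ind}$, we have
$$(E_0ED)_\Omega=E_0ED_\Omega=E_0E\Pi=E_0\Pi=\Pi_0 .$$
By lemma 3.1, $E_0ED$ is stable. Hence $\Pi_0(f)=(E_0ED)(f)=0$. $\square$

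### 5.3 Consequences

Let $G$ and $G'$ be inner forms of each other. We say that functions $f$ on $G(F)$ and $f'$ on $G'(F)$ *match* if $S(c,f)=S(c,f')$ for all $c\in\mathfrak c_{sr}(F)$.

**Corollary.** *(i) Let $\sigma$ be a supertempered virtual character of $G(F)$, constant on the elliptic stable classes. Then $\Theta_\sigma$ is constant on all stable classes, and $\sigma$ annihilates every function whose strongly regular stable orbital integrals vanish.*

*(ii) Let $\sigma$ and $\sigma'$ be supertempered virtual characters of $G(F)$ and $G'(F)$. Suppose that $\Theta_\sigma(\gamma)=\Theta_{\sigma'}(\gamma')$ whenever $\gamma$ and $\gamma'$ are elliptic with $\chi(\gamma)=\chi(\gamma')$. Then the same equality holds for all strongly regular $\gamma,\gamma'$ with $\chi(\gamma)=\chi(\gamma')$. Moreover, $\sigma(f)=\sigma'(f')$ for all matching functions $f$ and $f'$.*

*Proof.* Part (i) is theorem 1.4(ii) for $m=1$, combined with corollary 2.1.

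For (ii), take $\mathcal G=G\sqcup G'$ and $\Pi=(\sigma,\sigma')$. By 4.2(1), every elliptic stable class meets both components. So $\Theta_\Pi$ is constant on it, and theorem 1.4(ii) shows that $\Pi$ is stable. It remains to apply 1.3(1), and then corollary 2.1 to the unstable function $(f,-f')$. $\square$

**Remark.** The usual Kottwitz sign is absorbed in $\sigma'$. Part (i) applies in particular to the combinations of supercuspidal characters which [Fu] attaches to elliptic Fargues–Scholze parameters and shows to be stable on the elliptic set. They are therefore stable distributions in positive characteristic as well.
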